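\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{ckn}{Theorem CKN}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Counting singular points under a pressure bound]{A short proof of the Barker--Wang estimate of the singular set for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Barker and Wang proved that certain supercritical bounds $\pi\in L^r_tL^p_x$ on the pressure force the singular set of a three-dimensional Navier-Stokes flow, at its first blow-up time, to have Hausdorff dimension less than one. We give a short proof for the whole range of exponents, endpoints included. It rests on (i) one H\"older inequality, which controls both the $L^q$ energy of the velocity $v$ and the space-time integral of $|\pi|^{1+q/2}$, and (ii) a count of the singular points at a single scale, made with the truncation $(|v|-\lambda)_+$. No pressure decomposition, iteration over scales or Vitali covering is needed. The proof also gives the stronger conclusion that the Minkowski content of the singular set vanishes.

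\section{Introduction}
This note concerns the possible singularities of solutions to the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla\pi=0,\qquad \nabla\cdot v=0\qquad\textrm{in }\R^3\times(0,\infty).
\end{equation}
Leray \cite{Le} constructed global weak solutions for all divergence-free data of finite energy. Throughout, $v$ is a weak Leray-Hopf solution that \emph{first blows up at $T^*>0$}, meaning that
\begin{equation}\label{blowup}
v\in L^\infty_{loc}([0,T^*);L^\infty(\R^3)),\qquad \lim_{t\uparrow T^*}\|v(\cdot,t)\|_{L^\infty(\R^3)}=\infty .
\end{equation}
We write $\pi$ for its associated pressure and
$$\sigma:=\{x\in\R^3:\ v\notin L^\infty(B(x,R)\times(T^*-R^2,T^*))\textrm{ for all }0<R<\sqrt{T^*}\}$$
for its singular set at time $T^*$.

With no further hypothesis, the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} gives $\mathcal H^1(\sigma)=0$. At the other extreme, Berselli and Galdi \cite{BG} showed that there is no blow-up at all if $\pi\in L^r(0,T^*;L^p(\R^3))$ with $\frac2r+\frac3p=2$ and $p>\frac32$. Barker and Wang \cite{BW} studied the intermediate, \emph{supercritical}, case $\frac2r+\frac3p>2$. Building on \cite{Ba}, they found a range of exponents in which $\mathcal H^{2\delta}(\sigma)=0$ with $2\delta<1$.

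Their proof has two parts. First, an analysis of six ranges of parameters shows that $|\nabla v|^2|v|^{q-2}$ is integrable up to $T^*$, where $q=3-2\delta$. Second, they establish an $\varepsilon$-regularity criterion for this quantity. That takes three local estimates, a splitting of the pressure into a singular integral and a harmonic part, and an iteration over scales that leads to a criterion of Seregin and \v Sver\'ak \cite{SS}. A Vitali covering finishes the argument. Recently Y.~Wang, Wei and Ye \cite{WWY1} reworked the first part, with three ranges of parameters, and reached the endpoint exponents. For the passage to the singular set they quote the second part of \cite{BW}.

We answer the following question affirmatively.
\begin{itemize}
\item[]\textbf{(Q)} \textit{Can the estimate of $\sigma$ be obtained directly from the classical one-scale criterion of Caffarelli, Kohn and Nirenberg, by one argument for all exponents?}
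\end{itemize}

\subsection{Main Results}
Let $N(\rho)$ be the supremum of the number of pairwise disjoint open balls of radius $\rho$ with centres in $\sigma$.

\begin{theorem}\label{main}
Let $\delta\in(0,\frac12)$ and $p,r\in(1,\infty)$. Put $q:=3-2\delta$ and $\gamma:=\frac2r+\frac3p-2$, and suppose that
\begin{equation}\label{range}
0<\gamma\max\{p,q,r\}\le2\delta .
\end{equation}
Let $v$ be a weak Leray-Hopf solution satisfying \eqref{blowup}, with $\pi\in L^r(0,T^*;L^p(\R^3))$. Then
\begin{equation}\label{conclusion}
\lim_{\rho\downarrow0}\rho^{2\delta}N(\rho)=0\qquad\textrm{and}\qquad\mathcal H^{2\delta}(\sigma)=0.
\end{equation}
\end{theorem}

The first assertion in \eqref{conclusion} says that $\sigma$ has zero $2\delta$-dimensional Minkowski content. The main theorem of \cite{BW} is the following special case.

\begin{cor}[{\cite[Theorem 1]{BW}}]\label{BWthm}
Let $\delta,\gamma\in(0,\frac12)$, $p\in(\frac3{2+\gamma},\frac3\gamma)$ and $r\in(1,\infty)$ satisfy $\frac2r+\frac3p=2+\gamma$ and $\delta>\frac{3\gamma}{2+2\gamma}$. Suppose that either
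$$r\ge2\ \textrm{ and }\ p>\frac{3\delta}{2\delta-(1-\delta)\gamma},\qquad\textrm{or}\qquad r<2\ \textrm{ and }\ \frac3{1+\gamma}<p\le\frac{2\delta}\gamma .$$
If $v$ is a weak Leray-Hopf solution satisfying \eqref{blowup} and $\pi\in L^r(0,T^*;L^p(\R^3))$, then $\mathcal H^{2\delta}(\sigma)=0$.
\end{cor}

\begin{remark}
The smallest value of $2\delta$ allowed by \eqref{range} is $\max\{\gamma p,\frac{3\gamma}{1+\gamma},\gamma r\}$. These three numbers are the endpoint dimensions in \cite[Corollary 1.6]{WWY1}, so the range of exponents is not new. To our knowledge, the statement about Minkowski content is.
\end{remark}

We also recover \cite[Theorem 2]{BW}, with box dimension in place of Hausdorff dimension.

\begin{theorem}\label{lorentz}
Let $r\in(1,\infty)$ and $s\in(\frac32,\infty)$ satisfy $\frac2r+\frac3s=2$. Let $v$ be a weak Leray-Hopf solution satisfying \eqref{blowup}, with $\pi\in L^{r,\infty}(0,T^*;L^{s,\infty}(\R^3))$. Then \eqref{conclusion} holds for every $\delta\in(0,\frac12)$.
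\end{theorem}

The proofs are organized around the quantity
\begin{equation}\label{Pdef}
P(t):=\int_{\R^3}|\pi|^2G^{q-2}\,dx,\qquad\textrm{where}\quad G:=|v|+|\pi|^{\frac12}.
\end{equation}
The hypothesis on the pressure enters only through the next result, which contains \cite[Theorem 3]{BW}.

\begin{theorem}\label{higher}
Under the assumptions of Theorem \ref{main}, for every $t_1\in(0,T^*)$,
$$\int_{t_1}^{T^*}P\,dt+\sup_{t_1<t<T^*}\int_{\R^3}|v|^q\,dx+\int_{t_1}^{T^*}\!\!\int_{\R^3}|\nabla v|^2|v|^{q-2}\,dxdt<\infty .$$
\end{theorem}

\subsection{Strategy for Higher Integrability (Theorem \ref{higher})}
As in \cite{BG,Ba,BW}, we estimate the $L^q$ norm of $v$, treating one part of the pressure by the hypothesis and the rest by the Calder\'on-Zygmund inequality. The source term in this estimate is $\int|\pi|^2|v|^{q-2}dx$. We replace $|v|$ by $G$, which has comparable Lebesgue norms, and apply H\"older's inequality to $|\pi|^p$, $G^q$ and $G^{3q}$. The three inequalities in \eqref{range} are exactly what makes the exponents admissible.

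The replacement has a second use. Since $P\ge\int|\pi|^{1+q/2}dx$, we learn that $|\pi|^{1+q/2}$ is integrable up to $T^*$. Its space-time integral scales like that of $|\nabla v|^2|v|^{q-2}$. This is why we never need a local estimate for the pressure.

\subsection{Strategy for Counting the Singular Points}
For $\lambda\ge0$ put
\begin{equation}\label{wdef}
w_\lambda:=(|v|-\lambda)_+^{q/2}.
\end{equation}
We show that every singular point carries a definite amount of $w_\lambda$ or of $\pi$.

\begin{pro}\label{onescale}
For each $q\in(2,3)$ there is $\eta=\eta(q)\in(0,1)$ with the following property. Let $v$ be a weak Leray-Hopf solution satisfying \eqref{blowup}. If $x_0\in\sigma$, $0<\rho<\sqrt{T^*}$ and $0\le\lambda\rho\le\eta$, then
\begin{equation}\label{lower}
\int_{T^*-\rho^2}^{T^*}\int_{B(x_0,\rho)}\Big(\rho^{-2}w_\lambda^2+|\nabla w_\lambda|^2+|\pi|^{1+\frac q2}\Big)\,dxdt\ge\eta\rho^{3-q}.
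\end{equation}
\end{pro}

We then take $\lambda=\|v(\cdot,t_1)\|_{L^\infty}$. With this choice $w_\lambda$ vanishes at time $t_1$, so all of its later energy is supplied by the pressure. Summing \eqref{lower} over disjoint balls of equal radius bounds $\rho^{2\delta}N(\rho)$ by a multiple of $\int_{t_1}^{T^*}P\,dt$, which tends to zero as $t_1\uparrow T^*$.

\subsection{Final Remarks}
The individual tools have precedents. Truncation of $|v|$ in the manner of De Giorgi was applied to \eqref{NS} by Beir\~ao da Veiga \cite{BdV} and Vasseur \cite{Va}. The norms $\|v\|_{L^2_tL^4_x}$ and $\|\pi\|_{L^1_tL^2_x}$ in the proof of Proposition \ref{onescale}, and the local energy bound by these norms, are taken from the one-scale criteria of W.~Wang and Zhang \cite{WZ} and Guevara and Phuc \cite{GP}. We prove the easy case that we need. Counting separated points with a one-scale criterion is the usual way to bound a box dimension; see \cite{RS,WW} for hypotheses on the velocity. The interpolation with $L^{1,\infty}$ in the proof of Theorem \ref{lorentz} also appears in \cite{WWY2}, in a study of the energy equality.

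Our argument bypasses \cite[Proposition 1]{BW} and does not reprove it. That criterion applies to arbitrary suitable weak solutions and is of separate interest.

\section{Preliminaries}
\subsection{Notation}
We write $\|\cdot\|_m$ for the norm of $L^m(\R^3)$, and set $B_R:=B(0,R)$ and $Q_R:=B_R\times(-R^2,0)$. Repeated indices are summed. Constants $C$ depend only on the exponents.

\subsection{Lorentz Spaces}
The space $L^{s,\infty}$ has the quasinorm $\sup_{\tau>0}\tau|\{|f|>\tau\}|^{1/s}$. On a set of finite measure, $f\in L^{s,\infty}$ implies that $|f|^m$ is integrable for $0<m<s$. Moreover, by \cite[Proposition 1.1.14]{Gr},
\begin{equation}\label{interp}
\|f\|_p\le C\|f\|_{L^{1,\infty}}^\theta\|f\|_{L^{s,\infty}}^{1-\theta}\qquad\textrm{if }1<p<s\textrm{ and }\tfrac1p=\theta+\tfrac{1-\theta}s .
\end{equation}
These facts are used only for Theorem \ref{lorentz}.

\subsection{Solution Classes and Classical Facts}
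A weak Leray-Hopf solution is a distributional solution of \eqref{NS} that lies in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$, is weakly continuous in $L^2$, and obeys the energy inequality. Its associated pressure is $\pi=\mathcal R_i\mathcal R_j(v_iv_j)$, where the $\mathcal R_i$ are the Riesz transforms. The Calder\'on-Zygmund inequalities give
\begin{equation}\label{CZ}
\|\pi\|_{m/2}\le C\|v\|_m^2\quad(2<m<\infty),\qquad\|\pi\|_{L^{1,\infty}(\R^3)}\le C\|v\|_2^2 .
\end{equation}
In particular $\pi\in L^{5/3}(\R^3\times(0,T^*))$. Under \eqref{blowup} the solution is strong before $T^*$, so $v$ and $\pi$ belong to $C^1((0,T^*);H^k(\R^3))$ for every $k$ (see \cite{RRS}). This justifies all integrations by parts below.

A \emph{suitable weak solution} in $Q_R$ is a distributional solution with $v\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q_R)$ and $\pi\in L^{3/2}(Q_R)$ that satisfies the local energy inequality. By the preceding paragraph, our solution is suitable in every parabolic cylinder contained in $\R^3\times(0,T^*)$, including those that end at time $T^*$. The only result of partial regularity theory that we use is the basic one from \cite{CKN}, in the form given in \cite[Theorem 3.1]{Lin} and \cite{LS}.

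\begin{ckn}
There is an absolute constant $\varepsilon_0>0$ such that, if $(v,\pi)$ is a suitable weak solution in $Q_R$ and
$$R^{-2}\int_{Q_R}\big(|v|^3+|\pi|^{\frac32}\big)\,dxdt\le\varepsilon_0,$$
then $v\in L^\infty(Q_{R/2})$.
\end{ckn}

\section{Proof of higher integrability (Theorem \ref{higher})}
The following energy inequality is used with $\lambda=0$ here, and with $\lambda>0$ in Section \ref{seccount}.

\begin{lemma}\label{energy}
Let $q\in(2,3)$ and $\lambda\ge0$. Then, on $(0,T^*)$,
\begin{equation}\label{energyineq}
\frac d{dt}\|w_\lambda\|_2^2+\|\nabla w_\lambda\|_2^2\le6P .
\end{equation}
For $\lambda=0$, the same holds with $\int|\nabla v|^2|v|^{q-2}dx$ in place of $\|\nabla w_0\|_2^2$.
\end{lemma}

\begin{proof}
The function $\Phi(\xi):=(|\xi|-\lambda)_+^q$ is $C^2$ on $\R^3$, and $\Phi(v)=w_\lambda^2$. Let $H$ be its Hessian evaluated at $v$. It vanishes where $v=0$. Elsewhere it has the eigenvalue $q(q-1)(|v|-\lambda)_+^{q-2}$ in the direction of $v$, and the eigenvalue $q(|v|-\lambda)_+^{q-1}/|v|$ on $v^\perp$. Thus $H\ge0$ and $\operatorname{tr}H\le12|v|^{q-2}$.

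Multiply \eqref{NS} by $(\nabla\Phi)(v)$ and integrate over $\R^3$. The transport term vanishes. With $e_k$ the standard basis vectors, the Cauchy-Schwarz inequality for the form $H$ gives
\begin{align*}
\frac d{dt}\int\Phi(v)\,dx+\int H\partial_kv\cdot\partial_kv\,dx&=\int H\partial_kv\cdot\pi e_k\,dx\\
&\le\frac12\int H\partial_kv\cdot\partial_kv\,dx+\frac12\int|\pi|^2\operatorname{tr}H\,dx .
\end{align*}
The last term is at most $6P$. Keeping only the eigenvalue in the direction of $v$, we have
$$\tfrac12H\partial_kv\cdot\partial_kv\ge\tfrac{q(q-1)}2(|v|-\lambda)_+^{q-2}\big|\nabla|v|\big|^2=\tfrac{2(q-1)}q|\nabla w_\lambda|^2\ge|\nabla w_\lambda|^2 ,$$
and \eqref{energyineq} follows. For $\lambda=0$, all eigenvalues of $\frac12H$ are at least $|v|^{q-2}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Put $\kappa:=\gamma/(2\delta)$, so that \eqref{range} reads $0<\kappa\le\min\{\frac1p,\frac1q,\frac1r\}$. Hence the numbers
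$$a:=\Big(1-\frac{\kappa q}2\Big)^{-1},\qquad\alpha:=a\Big(\frac1r-\kappa\Big),\qquad\beta:=\frac{3a}2\Big(\frac1p-\kappa\Big)$$
satisfy $1<a\le2$ and $\alpha,\beta\ge0$. The relation $\frac2r+\frac3p=2+\kappa(3-q)$ can be written as $\frac1r+\frac32(\frac1p-\kappa)=\frac1a$. Therefore $\beta=1-\frac ar$ and $\alpha+\beta=1-a\kappa$. Since $a\kappa q=2(a-1)$ and $\frac23\beta=\frac ap-a\kappa$, it follows that
\begin{equation}\label{exponents}
q(\alpha+\beta)=q+2-2a,\qquad\frac ap+\alpha+\frac\beta3=1 .
\end{equation}

Let $Y:=\|w_0\|_2^2=\|v\|_q^q$ and $D:=\|\nabla w_0\|_2^2$. By \eqref{CZ} and Sobolev's inequality,
$$\|G\|_q^q\le CY,\qquad\|G\|_{3q}^q\le C\|w_0\|_6^2\le CD .$$
Since $|\pi|\le G^2$ and $a\le2$, the first identity in \eqref{exponents} gives
$$|\pi|^2G^{q-2}\le|\pi|^aG^{q+2-2a}=(|\pi|^p)^{\frac ap}(G^q)^\alpha(G^{3q})^{\frac\beta3}.$$
The second identity allows us to apply H\"older's inequality. Using Young's inequality with $\beta+\frac ar=1$ afterwards (it is not needed if $\beta=0$), we obtain
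\begin{equation}\label{holder}
P\le C\|\pi\|_p^aY^\alpha D^\beta\le\tfrac1{12}D+C\|\pi\|_p^r\,Y^{1-\kappa r}.
\end{equation}
As $0\le1-\kappa r<1$, Lemma \ref{energy} with $\lambda=0$ now yields
$$Y'+\tfrac12D\le C\|\pi\|_p^r(1+Y).$$
By Gronwall's inequality, $Y$ is bounded and $D$ is integrable on $(t_1,T^*)$. Then $P$ is integrable there by \eqref{holder}, and so is $\int|\nabla v|^2|v|^{q-2}dx$ by the last assertion of Lemma \ref{energy}.
\end{proof}

\section{Proof of the one-scale criterion (Proposition \ref{onescale})}
\begin{proof}
Replace $(v,\pi,\lambda)$ by
$$\big(\rho v(x_0+\rho x,T^*+\rho^2t),\ \rho^2\pi(x_0+\rho x,T^*+\rho^2t),\ \rho\lambda\big).$$
If \eqref{lower} fails, then after this rescaling
$$\lambda\le\eta\qquad\textrm{and}\qquad\int_{Q_1}\big(w_\lambda^2+|\nabla w_\lambda|^2+|\pi|^{1+\frac q2}\big)\,dxdt<\eta .$$
We have $|v|\le\lambda+w_\lambda^{2/q}$ and $H^1(B_1)\subset L^6(B_1)$. Since $q>2$, we get, with all norms taken over $Q_1$,
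$$\|v\|_{L^2_tL^4_x}\le C\|v\|_{L^q_tL^{3q}_x}\le C\lambda+C\|w_\lambda\|_{L^2_tL^6_x}^{2/q}\le C\eta^{\frac1q},\qquad\|\pi\|_{L^2_tL^2_x}\le C\eta^{\frac2{q+2}} .$$
Since $q<3$ and $\eta<1$, this gives
$$K:=\int_{-1}^0\big\||v|^2+|\pi|\big\|_{L^2(B_1)}\,dt\le C\eta^{\frac25}.$$

Fix $\varphi\in C_c^\infty(B_1\times(-1,1))$ with $\varphi=1$ on $Q_{1/2}$. Let $A:=\sup_{-1<t<0}\|\varphi v(\cdot,t)\|_2$, which is finite because $v$ has finite energy. Multiplying \eqref{NS} by $2\varphi^2v$ and discarding the dissipation, we find for $-1<t<0$ that
$$\|\varphi v(\cdot,t)\|_2^2\le\int_{-1}^t\int_{B_1}\Big(|v|^2(\partial_s+\Delta)(\varphi^2)+2(|v|^2+2\pi)\,\varphi v\cdot\nabla\varphi\Big)\,dxds .$$
The Cauchy-Schwarz inequality in $x$ gives $A^2\le CK+CKA$. As $K\le C$, we conclude that $A\le C$. Writing $|v|^3=|\varphi v|\,|v|^2$ on $Q_{1/2}$, we arrive at
$$\int_{Q_{1/2}}\big(|v|^3+|\pi|^{\frac32}\big)\,dxdt\le AK+C\|\pi\|_{L^2(Q_1)}^{\frac32}\le C\eta^{\frac25}.$$
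Choose $\eta$ so that the right-hand side is at most $\varepsilon_0/4$. Then $v$ is bounded on $Q_{1/4}$ by Theorem CKN, which contradicts $x_0\in\sigma$.
\end{proof}

\section{Proof of the estimates of the singular set (Theorems \ref{main}--\ref{lorentz})}\label{seccount}
\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Fix $t_1\in(0,T^*)$ and take $\lambda:=\|v(\cdot,t_1)\|_\infty$, so that $w_\lambda(\cdot,t_1)=0$. By Lemma \ref{energy},
\begin{equation}\label{tail}
\|w_\lambda(\cdot,t)\|_2^2+\int_{t_1}^t\|\nabla w_\lambda\|_2^2\,ds\le6\int_{t_1}^{T^*}P\,ds\qquad(t_1<t<T^*).
\end{equation}
Let $\rho>0$ be so small that $\lambda\rho\le\eta$ and $\rho^2\le T^*-t_1$. Sum \eqref{lower} over any finite family of disjoint balls of radius $\rho$ centred in $\sigma$. All terms have the same time interval, of length $\rho^2$, and $3-q=2\delta$. Hence, by \eqref{Pdef} and \eqref{tail},
$$\eta\rho^{2\delta}N(\rho)\le\sup_{t_1<t<T^*}\|w_\lambda(\cdot,t)\|_2^2+\int_{t_1}^{T^*}\big(\|\nabla w_\lambda\|_2^2+P\big)\,dt\le13\int_{t_1}^{T^*}P\,dt .$$
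By Theorem \ref{higher}, the right-hand side is finite and tends to zero as $t_1\uparrow T^*$. Letting first $\rho\downarrow0$ and then $t_1\uparrow T^*$, we get $\rho^{2\delta}N(\rho)\to0$.

Finally, take $N(\rho)$ disjoint balls of radius $\rho$ centred in $\sigma$. By maximality, the concentric balls of radius $2\rho$ cover $\sigma$. Thus
$$\mathcal H^{2\delta}(\sigma)\le\liminf_{\rho\downarrow0}\,(4\rho)^{2\delta}N(\rho)=0,$$
as claimed.
\end{proof}

\subsection{Proof of Corollary \ref{BWthm}}
\begin{proof}
We check \eqref{range}. The condition $\delta>\frac{3\gamma}{2+2\gamma}$ is equivalent to $\gamma q<2\delta$. In particular $\gamma<\delta$, so $2\delta-(1-\delta)\gamma>0$.

If $r<2$, then $\gamma r<\gamma q<2\delta$, and $\gamma p\le2\delta$ is assumed.

If $r\ge2$, then $\frac3p\ge1+\gamma$, so $\gamma p\le\frac{3\gamma}{1+\gamma}<2\delta$. The assumed lower bound on $p$ reads $\frac3p<2+\gamma-\frac\gamma\delta$. This says $\frac2r>\frac\gamma\delta$, that is, $\gamma r<2\delta$.
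\end{proof}

\subsection{Proof of Theorem \ref{lorentz}}
\begin{proof}
Let $1<p<s$, and let $\theta\in(0,1)$ be as in \eqref{interp}. By \eqref{interp} and \eqref{CZ},
$$\int_0^{T^*}\|\pi\|_p^r\,dt\le C\|v\|_{L^\infty_tL^2_x}^{2\theta r}\int_0^{T^*}\|\pi\|_{L^{s,\infty}(\R^3)}^{(1-\theta)r}\,dt .$$
The last integral is finite because $(1-\theta)r<r$. So $\pi\in L^r(0,T^*;L^p(\R^3))$, and the corresponding value of $\gamma$ is $\frac3p-\frac3s>0$. It tends to zero as $p\uparrow s$, while $\max\{p,q,r\}\le\max\{s,3,r\}$. For each $\delta\in(0,\frac12)$, condition \eqref{range} therefore holds once $p$ is close enough to $s$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
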